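\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Bic}{Bic}
\DeclareMathOperator{\torshad}{torshad}
\DeclareMathOperator{\widshad}{widshad}
\DeclareMathOperator{\Filt}{filt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title[Biclosed sets and orientations of strings]
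{A short proof of the categorification of biclosed sets of strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garver, McConville, and Mousavand realized the lattice of biclosed sets of
strings of a brick gentle algebra as a lattice of torsion shadows. We derive
their theorem from two elementary observations about orientations of a path.
The proof needs no prior knowledge of the lattice of biclosed sets, and it gives
the isomorphism for every gentle algebra.

We also give direct proofs, for all gentle algebras of finite representation
type, that wide shadows are in bijection with torsion shadows and that they
realize the shard intersection order.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be an algebra over a field $k$. The subcategories of
$\modu(\Lambda)$ that are closed under extensions and quotients are its
\emph{torsion classes}, and they form a complete lattice $\tors(\Lambda)$.
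Intersecting them with a fixed subcategory $\cM$ produces the \emph{torsion
shadows} of Garver, McConville, and Mousavand \cite{GMM}. Our aim is to give a
short proof of their theorem that biclosed sets of strings are torsion shadows.

Biclosed sets of strings generalize inversion sets of permutations. They were
used in \cite{GM} and \cite{PPP} to present lattices of torsion classes as
lattice quotients. In the other direction, the weak order on permutations is
itself the lattice of torsion classes of a preprojective algebra \cite{Mi}, and
of a quotient of that algebra whose indecomposables are string modules
\cite{BCZ}. The latter result is a close forerunner of \cite{GMM}. Analogues for
infinite Coxeter groups are considered in \cite{DST} and \cite{Ba}.

To state the results, let $A=kQ/I$ be a gentle algebra and $\Bic(A)$ its poset
of biclosed sets of strings. Doubling the quiver and its relations gives an
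algebra $\Pi(A)$, and reorienting the strings of $A$ gives a subcategory $\cM$
of $\modu(\Pi(A))$; see Section~\ref{sec:prelim}. All shadows are taken with
respect to this $\cM$. The main theorem is the following
\cite[Theorem 1.1]{GMM}.

\begin{theorem}\label{thm:main1}
For every gentle algebra $A$, the posets $\Bic(A)$ and $\torshad(\Pi(A))$ are
isomorphic complete lattices. If $A$ is representation finite, so that both map
to $\tors(A)$, then the isomorphism identifies these two maps.
\end{theorem}

The proof in \cite{GMM} is carried out for \emph{brick} gentle algebras, those
for which every indecomposable module is a brick. It begins with the theorem of
\cite{PPP} that $\Bic(A)$ is a congruence-uniform lattice, constructs a
CU-labeling, classifies the join-irreducible elements, and assembles a torsion
shadow from a canonical join representation. We replace all of these steps by
two observations.
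\begin{itemize}
\item Any two orientations of a string are related by a nonzero homomorphism
(Lemma~\ref{lem:two}).
\item A string in a biclosed set $B$ can be oriented so that all of its quotient
substrings lie in $B$ (Lemma~\ref{lem:prefix}).
\end{itemize}
Apart from these, we use only the basic properties of string modules. That
$\Bic(A)$ is a lattice comes out as a consequence.

The formulas for the two inverse maps, and the easy Step~1 of our proof, already
appear in \cite[Section 6]{GMM}. The rule used in Lemma~\ref{lem:prefix} is
adapted from the one by which McConville \cite{Mc} and Palu, Pilaud, and
Plamondon \cite{PPP} attach non-kissing walks to a biclosed set.

The same setup handles the companion results \cite[Theorems 1.2 and 9.1]{GMM},
again without the brick hypothesis.

\begin{theorem}\label{thm:main2}
Let $A$ be a representation finite gentle algebra. Sending a wide shadow to the
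smallest torsion shadow containing it is a bijection
$\widshad(\Pi(A))\to\torshad(\Pi(A))$. Moreover, $\widshad(\Pi(A))$ is
isomorphic to the shard intersection order of $\Bic(A)$.
\end{theorem}

Here the point is only that known arguments about semibricks \cite{Ri,MS,As} and
brick labels \cite{BCZ,DIRRT,AP,En} can be carried out inside $\cM$, so that no
description of the canonical join complex is needed.

Section~\ref{sec:prelim} fixes the notation, and Theorem~\ref{thm:main1} is
proved in Section~\ref{sec:tors}. The two parts of Theorem~\ref{thm:main2} are
proved in Sections~\ref{sec:wide} and~\ref{sec:shard}. No result of \cite{GMM}
is used.

\section{Representation theory preliminaries}\label{sec:prelim}

\subsection*{Notations and Conventions}
We write $\modu(\Lambda)$ for the category of finite dimensional left
$\Lambda$-modules. (Finitely generated modules would give the same shadows,
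since finite dimensionality passes to submodules, quotients, and extensions.)
Subcategories are full, and modules are considered up to isomorphism. For a
class of modules $\cC$, let $\add(\cC)$ be its closure under finite direct sums
and summands, let $\Filt(\cC)$ be its closure under extensions, and put
\[
{}^\perp\cC=\{N \mid \Hom(N,\cC)=0\},\qquad
\cC^\perp=\{N \mid \Hom(\cC,N)=0\}.
\]
Note that ${}^\perp\cC$ is always a torsion class.

\subsection{Strings and biclosed sets}
Let $A=kQ/I$ be a gentle algebra. In particular, $I$ is generated by paths of
length two, called \emph{relations}. A \emph{string} is a walk $w=c_d\cdots c_1$
along arrows of $Q$ and their formal inverses such that $c_{i+1}\ne c_i^{-1}$
for all $i$ and neither $w$ nor $w^{-1}$ contains a relation. Each vertex $p$
gives a string $e_p$ of length $0$. The set of strings up to inversion is
$\Str(A)$.

The \emph{diagram} of $w$ is a path with \emph{positions} $0,\dots,d$, where
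position $i$ lies over the vertex of $Q$ reached after $i$ letters. Its $i$-th
edge is $i-1\xrightarrow{\gamma}i$ if $c_i=\gamma$, and is
$i-1\xleftarrow{\gamma}i$ if $c_i=\gamma^{-1}$. An interval $J=[i,j]$ of
positions, always assumed nonempty, carries a substring $w[i,j]$. Deleting the
$i$-th edge \emph{cuts} $w$ into the two \emph{pieces} $w[0,i-1]$ and $w[i,d]$.

A set $B\subseteq\Str(A)$ is \emph{closed} if it contains a string whenever it
contains both pieces of some cut of that string. It is \emph{coclosed} if its
complement is closed, that is, if every cut of a string in $B$ has a piece in
$B$. The sets with both properties are \emph{biclosed}, and they form the poset
$\Bic(A)$ under inclusion.

\subsection{Oriented strings}
The quiver $\overline Q$ is obtained from $Q$ by adding an arrow $\gamma^*$
opposite to each arrow $\gamma$. Following \cite{GMM}, we set
\[
\Pi(A)=k\overline Q/(\beta\alpha,\ \alpha^*\beta^* \mid
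\beta\alpha\text{ is a relation}).
\]
The $A$-modules are the $\Pi(A)$-modules on which every $\gamma^*$ acts as zero.

An \emph{orientation} of $w$ is a labeled directed path $X$ obtained from the
diagram of $w$ by reversing any set of edges, where a reversed edge changes its
label from $\gamma$ to $\gamma^*$. We call $X$ an \emph{oriented string}. Since
$c_{i+1}\neq c_i^{-1}$,
\begin{equation}\label{eq:reduced}
\text{two edges of $X$ with the same label share neither a head nor a tail.}
\end{equation}
We also regard $X$ as a module whose basis is the set of positions: an arrow $a$
sends $x$ to $x'$ if there is an edge $x\xrightarrow{a}x'$, and to $0$ if no
edge labeled $a$ leaves $x$. The relations of $\Pi(A)$ hold because neither $w$
nor $w^{-1}$ contains a relation. These are exactly the string modules of
$\Pi(A)$ whose strings specialize to strings of $A$ under
$\gamma^*\mapsto\gamma^{-1}$. Like all string modules over an algebra with
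monomial relations, they are indecomposable; see \cite{CB}.

The only orientation of $w$ that is an $A$-module is the diagram itself, which
gives the usual string module $M(w)$. By \cite{BR}, $A$ is representation finite
if and only if $\Str(A)$ is finite, and in this case $w\mapsto M(w)$ is a
bijection onto the indecomposable $A$-modules.

Let $\cM=\add(X\mid X\text{ is an oriented string})$, and let
\[
\torshad(\Pi(A))=\{\cT\cap\cM \mid \cT\in\tors(\Pi(A))\}.
\]
This family contains $\cM$ and is closed under intersections, so it is a
complete lattice under inclusion. By the Krull--Schmidt theorem, a torsion
shadow is determined by the oriented strings in it.

\subsection{Graph maps}
An interval of an oriented string $X$ is \emph{top} if no edge enters it from
outside, and \emph{bottom} if no edge leaves it. The strings of $A$ carried by
these intervals are the \emph{top} and \emph{bottom substrings} of $X$. Every
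interval is itself an oriented string. It is a quotient of $X$ if it is top, and
a submodule if it is bottom. Thus deleting an edge of $X$ gives an exact
sequence
\begin{equation}\label{eq:cut}
0\to(\text{piece containing the head})\to X\to
(\text{piece containing the tail})\to0.
\end{equation}

Let $\sigma\colon J\to K$ be an isomorphism from a top interval of $X$ to a
bottom interval of $Y$. By this we mean that $\sigma$ preserves directed edges,
their labels, and the underlying vertices of $Q$. The composite
$X\twoheadrightarrow J\cong K\hookrightarrow Y$ is called a \emph{graph map}. It
is nonzero, its image is $K$, its kernel is a sum of at most two bottom
intervals of $X$, and its cokernel is a sum of at most two proper top intervals
of $Y$. All three lie in $\cM$.

The next fact is a special case of a theorem of Crawley-Boevey \cite{CB}. We
recall the proof for completeness.

\begin{lemma}\label{lem:graph}
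For oriented strings $X$ and $Y$, the graph maps span $\Hom(X,Y)$.
\end{lemma}

\begin{proof}
Given $f\colon X\to Y$, let $f_{xy}$ be the coefficient of the position $y$ in
$f(x)$. Suppose $f_{xy}=c\ne0$. Comparing coefficients in $fa=af$ shows that an
edge $x'\xrightarrow{a}x$ forces an edge $y'\xrightarrow{a}y$, and an edge
$y\xrightarrow{a}y'$ forces an edge $x\xrightarrow{a}x'$, with $f_{x'y'}=c$ in
both cases.

Extend $x\mapsto y$ to a maximal isomorphism of intervals $\sigma\colon J\to K$
with $f_{z,\sigma(z)}=c$ for all $z\in J$. An edge entering $J$ would force an
edge of $Y$, which does not lie within $K$ by \eqref{eq:reduced}, and so
$\sigma$ would extend. Hence $J$ is top, and dually $K$ is bottom. Subtracting
$c$ times this graph map lowers the number of nonzero coefficients of $f$, and
we conclude by induction.
\end{proof}

\section{Torsion shadows}\label{sec:tors}

In this section, $A$ is any gentle algebra. For $B\subseteq\Str(A)$ and a
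torsion shadow $\fT$, define
\begin{align*}
\fT(B)&=\add(X \mid X\text{ is an oriented string with all top substrings in }B),\\
B(\fT)&=\{w\in\Str(A) \mid \text{some orientation of $w$ lies in }\fT\},\\
\pi_\downarrow(B)&=\add(M(w) \mid \text{all top substrings of $M(w)$ lie in }B).
\end{align*}
The two maps to $\tors(A)$ in Theorem~\ref{thm:main1} are $\pi_\downarrow$,
which is the projection of \cite{GM,PPP}, and $(-)\cap\modu(A)$. Thus the
theorem is contained in the following statement.

\begin{theorem}\label{thm:tors}
The maps $\fT(-)$ and $B(-)$ are inverse poset isomorphisms between $\Bic(A)$
and the complete lattice $\torshad(\Pi(A))$, and
$\fT(B)\cap\modu(A)=\pi_\downarrow(B)$.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:two}
If $X$ and $Y$ are orientations of the same string, there is a graph map
$X\to Y$.
\end{lemma}

\begin{proof}
The interval of all positions is top in $X$ and bottom in $Y$. Let $J$ be a
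minimal interval with this property. Suppose that some edge within $J$ has
opposite directions in $X$ and $Y$, and cut $J$ there. The tail of this edge in
$X$ is its head in $Y$, so the piece containing that position is again top in
$X$ and bottom in $Y$. This contradicts minimality. Hence $X$ and $Y$ agree on
$J$, and the identity of $J$ defines a graph map.
\end{proof}

\begin{lemma}\label{lem:prefix}
Let $C$ be coclosed and let $w\in C$. Then $w$ has an orientation with all top
substrings in $C$, and an orientation with all bottom substrings in $C$.
\end{lemma}

\begin{proof}
Direct the $i$-th edge from $i-1$ to $i$ if $w[0,i-1]\in C$, and from $i$ to
$i-1$ otherwise. Let $[i,j]$ be a top interval. Either $j$ is the last position
or there is an edge $j\to j+1$, and in both cases $w[0,j]\in C$. If $i=0$, we
are done. If $i>0$, there is an edge $i\to i-1$, so $w[0,i-1]\notin C$. As $C$
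is coclosed, the other piece $w[i,j]$ of $w[0,j]$ lies in $C$. Reversing all
edges gives the second orientation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tors}]
In the first two steps, let $\fT=\cT\cap\cM$ be a torsion shadow and let
$B=B(\fT)$.

\smallskip
\emph{Step 1: $B$ is biclosed.} Cut a string $w$ into pieces $u$ and $v$. If
both have orientations in $\cT$, join these by the deleted edge, directed either
way. By \eqref{eq:cut}, this orientation of $w$ lies in $\cT$. Conversely, if
$w$ has an orientation in $\cT$, then by \eqref{eq:cut} so does $u$ or $v$.

\smallskip
\emph{Step 2: $\fT=\fT(B)$.} Top intervals are quotients, so
$\fT\subseteq\fT(B)$. Now let $Y$ be an orientation of a string $w$, with all
top substrings in $B$. We show that $Y\in\cT$ by induction on the length of $w$.
Since $w$ is itself a top substring, it has an orientation $X\in\cT$.
Lemma~\ref{lem:two} gives a graph map $g\colon X\to Y$, and $\im g\in\cT$. The
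summands of $\coker g$ are proper top intervals of $Y$. Their top substrings are
top substrings of $Y$, so $\coker g\in\cT$ by induction. As $\cT$ is closed
under extensions, $Y\in\cT$.

\smallskip
\emph{Step 3: every biclosed set $B$ has the form $B(\fT)$.} Both $B$ and its
complement are coclosed. By Lemma~\ref{lem:prefix}, each $u\in B$ has an
orientation $X_u$ with all top substrings in $B$, and each $v\notin B$ has an
orientation $Y_v$ with no bottom substring in $B$. Consider the torsion class
\[
\cT={}^\perp\{Y_v \mid v\notin B\}.
\]
There is no graph map $X_u\to Y_v$, so $X_u\in\cT$ for all $u\in B$ by
Lemma~\ref{lem:graph}. If $v\notin B$, then by Lemma~\ref{lem:two} every
orientation of $v$ has a nonzero map to $Y_v$, and so is not in $\cT$. Therefore
$B(\cT\cap\cM)=B$.

\smallskip
The three steps show that $B(-)$ is a bijection onto $\Bic(A)$ with inverse
$\fT(-)$, and both maps visibly preserve inclusion. The last assertion holds
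because the oriented strings lying in $\modu(A)$ are the modules $M(w)$.
\end{proof}

\begin{example}\label{ex:cycle}
Let $Q$ have arrows $\alpha\colon1\to2$ and $\beta\colon2\to1$, with relations
$\alpha\beta$ and $\beta\alpha$. For the biclosed set $B=\{e_1,\alpha,\beta\}$,
we obtain
\[
\fT(B)=\add\bigl(1,\ 1\xrightarrow{\alpha}2,\ 1\xrightarrow{\beta^*}2\bigr),
\qquad
\pi_\downarrow(B)=\add\bigl(1,\ 1\xrightarrow{\alpha}2\bigr).
\]
\end{example}

The proof of Theorem~\ref{thm:main1} is complete. The next two remarks recover
statements that accompany it in \cite[Section 6]{GMM}.

\begin{remark}
If $A$ is representation finite, then $\modu(A)\subseteq\cM$, so
$r=(-)\cap\modu(A)$ takes torsion shadows to torsion classes of $A$. It is a
surjective lattice map. Indeed, it clearly preserves meets. Let
$(\mathcal U,\mathcal F)$ be a torsion pair in $\modu(A)$, and put
$\mathcal U^+={}^\perp\mathcal F\cap\cM$, so that $r(\mathcal U^+)=\mathcal U$.
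The image of a map from an object of $\fT$ to an object of $\mathcal F$ lies in
$r(\fT)\cap\mathcal F$. Hence $r(\fT)\subseteq\mathcal U$ if and only if
$\fT\subseteq\mathcal U^+$, which shows that $r$ preserves joins.

If $A$ is representation infinite, then $r$ and $\pi_\downarrow$ still
correspond, but they are not maps to $\tors(A)$: the category $\cM\cap\modu(A)$
contains every simple module and no band module.
\end{remark}

\begin{remark}
A subcategory $\cC=\add(\cC)$ of $\modu(A)$ is called \emph{biclosed} if, in
each short exact sequence of three indecomposables, the middle term is in $\cC$
when both end terms are, and is not in $\cC$ when neither is. For a brick gentle
algebra, these are exactly the categories $\add(M(w)\mid w\in B(\fT))$ with
$\fT$ a torsion shadow.

It suffices to check that no string revisits a vertex. For then $\Str(A)$ is
finite, every submodule of $M(w)$ is spanned by positions, and so the sequences
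in question are those given by cuts. Suppose that $w=c_d\cdots c_1$ is a
shortest string of positive length whose ends lie over the same vertex. If $c_1$
and $c_d$ are both arrows or both inverse arrows, then one end of $M(w)$ is top
and the other is bottom. Otherwise, put $u=c_{d-1}\cdots c_1$. Minimality gives
$c_1\ne c_d^{-1}$, so $uc_du$ is a string, in which one copy of $u$ is top and
the other is bottom. In both cases some string module has a graph endomorphism
that is not invertible, and so is not a brick.
\end{remark}

\section{Wide shadows}\label{sec:wide}

From now on $A$ is representation finite, so there are finitely many oriented
strings. A subcategory is \emph{wide} if it is closed under kernels, cokernels,
and extensions; it is then closed under images and summands. The intersections
of $\cM$ with the wide subcategories of $\modu(\Pi(A))$ are the \emph{wide
shadows}. They form a lattice $\widshad(\Pi(A))$ under inclusion.

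A \emph{brick} is a module whose endomorphism ring is a division ring, and a
\emph{semibrick} is a set of bricks with no nonzero maps between distinct
members. We use Ringel's theorem \cite[1.2]{Ri}: if $S$ is a semibrick, then
$\Filt(S)$ is wide and its simple objects are the members of $S$.

For $\cC\subseteq\cM$, let $\cT(\cC)$ be the smallest torsion class containing
$\cC$. Then $\sh{\cC}=\cT(\cC)\cap\cM$ is the smallest torsion shadow containing
$\cC$. Let also $\fW(\cC)=\Filt(\cC)\cap\cM$. Since $\sh{\fW(\cC)}=\sh{\cC}$,
the first part of Theorem~\ref{thm:main2} follows from the next result.

\begin{theorem}\label{thm:wide}
The maps $S\mapsto\fW(S)$ and $S\mapsto\sh S$ are bijections from the set of
semibricks in $\cM$ to $\widshad(\Pi(A))$ and $\torshad(\Pi(A))$, respectively.
\end{theorem}

We need two lemmas. The second, and its use in proving injectivity, are taken
from Asai \cite{As}.

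\begin{lemma}\label{lem:test}
A set of pairwise nonisomorphic oriented strings is a semibrick if every graph
map between its members is invertible.
\end{lemma}

\begin{proof}
An invertible graph endomorphism comes from a symmetry of the labeled directed
path. A nontrivial symmetry would either reverse the middle edge or violate
\eqref{eq:reduced} at the middle position. So the identity is the only graph map
from a member to itself, and there are none between distinct members. Now apply
Lemma~\ref{lem:graph}.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $S$ be a semibrick in $\cM$, let $X\in S$, and let $N\in\cT(S)$. Every
nonzero map $f\colon N\to X$ is surjective and has its kernel in $\cT(S)$.
\end{lemma}

\begin{proof}
The modules $N\in\cT(S)$ with this property include $S$ and are closed under
quotients. It remains to treat an extension $0\to N'\to N\to N''\to0$ of two of
them. If $f|_{N'}=0$, then $f$ induces a surjection $f''\colon N''\to X$, and
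$\ker f$ is an extension of $\ker f''$ by $N'$. Otherwise $f|_{N'}$ is
surjective, and $\ker f$ is an extension of $N''$ by $\ker(f|_{N'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
By Ringel's theorem, $\fW(S)$ is a wide shadow, and it determines $S$ as the set
of simple objects of $\Filt(\fW(S))=\Filt(S)$. Given a wide shadow
$\fW=\mathcal W\cap\cM$, let $S$ consist of the oriented strings in $\fW$ that
are not extensions of two nonzero objects of $\fW$. Induction on dimension gives
$\fW\subseteq\Filt(S)\subseteq\mathcal W$, so $\fW=\fW(S)$. A graph map between
members of $S$ has its kernel, image, and cokernel in $\fW$, so it is
invertible. By Lemma~\ref{lem:test}, $S$ is a semibrick.

Next, let $S$ and $S'$ be semibricks with $\sh S=\sh{S'}$, and let $X\in S$.
Since $\cT(S')\not\subseteq{}^\perp X$, there is a nonzero map $X'\to X$ with
$X'\in S'$. Likewise there is a nonzero map $X''\to X'$ with $X''\in S$. Both
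are surjective by Lemma~\ref{lem:onto}, so their composite is nonzero and hence
invertible. Thus $X\cong X'$, and $S=S'$ by symmetry.

Finally, write a given torsion shadow as $\sh S$, where $S$ is a set of oriented
strings of least total dimension. Suppose that a graph map $g\colon X\to Y$
between members of $S$ is not invertible. Replace $Y$ by the indecomposable
summands of $\coker g$ to obtain a set $S'\subseteq\sh S$ of smaller total
dimension. If $X\ne Y$, then $\im g$ and $\coker g$ lie in $\cT(S')$. If $X=Y$,
then $g$ is nilpotent by Fitting's lemma, and each $g^iY/g^{i+1}Y$ is a quotient
of $\coker g$. In both cases $Y\in\cT(S')$, so $\sh{S'}=\sh S$, a contradiction.
By Lemma~\ref{lem:test}, $S$ is a semibrick.
\end{proof}

\begin{example}
The torsion shadow of Example~\ref{ex:cycle} corresponds to the semibrick
$S=\{1\xrightarrow{\alpha}2,\ 1\xrightarrow{\beta^*}2\}$ and to the wide shadow
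$\add(S)$.
\end{example}

\section{The shard intersection order of $\Bic(A)$}\label{sec:shard}

In a finite congruence-uniform lattice $L$, label a covering relation
$x\lessdot y$ by the least element $z$ with $z\le y$ and $z\not\le x$. Let
$y_\downarrow$ be the meet of $y$ and all the elements it covers, and let
$\psi(y)$ be the set of labels of the covering relations in $[y_\downarrow,y]$.
The sets $\psi(y)$, ordered by inclusion, form the \emph{shard intersection
order} $\Psi(L)$; see \cite{Re,En}. A CU-labeling, as used in \cite{GMM}, only
renames these labels. By Theorem~\ref{thm:tors} we may take
$L=\torshad(\Pi(A))$ in place of $\Bic(A)$, and the second part of
Theorem~\ref{thm:main2} reads as follows.

\begin{theorem}\label{thm:shard}
The assignment $\fW(S)\mapsto\psi(\sh S)$, for $S$ a semibrick in $\cM$, is a
poset isomorphism $\widshad(\Pi(A))\to\Psi(L)$. In particular, $\Psi(\Bic(A))$
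is a lattice.
\end{theorem}

We first compute the labels, which also shows directly that they exist.

\begin{lemma}\label{lem:labels}
The labels in an interval $[\fU,\fT]$ of $L$ are exactly the shadows $\sh Z$,
where $Z$ is a brick in $\fT\cap\fU^\perp$.
\end{lemma}

\begin{proof}
Let $\fV'\lessdot\fV$ lie in the interval, and choose $Z\in\fV\setminus\fV'$ of
least dimension. It is indecomposable, and so is an oriented string. Let
$g\colon Y\to Z$ be a graph map with $Y\in\fV$. Minimality gives
$\coker g\in\fV'$, so $\im g\in\fV\setminus\fV'$. Hence $Y\notin\fV'$, and $g$
is surjective by minimality. By Lemmas~\ref{lem:graph} and~\ref{lem:test}, $Z$
is a brick in $(\fV')^\perp\subseteq\fU^\perp$. Now
$\fV'\subseteq\fV\cap{}^\perp Z\subsetneq\fV$ forces
$\fV'=\fV\cap{}^\perp Z$. So every oriented string in $\fV\setminus\fV'$ has a
graph map to $Z$, which is surjective. The label of $\fV'\lessdot\fV$ is
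therefore $\sh Z$.

Conversely, let $X$ be a brick in $\fT\cap\fU^\perp$, and put
$\fV=\sh{\fU\cup\{X\}}$. We have $\fU\subseteq\fV\cap{}^\perp X\subsetneq\fV$.
Choose $\fV'\lessdot\fV$ containing $\fV\cap{}^\perp X$, and let $Z$ be as
above. Then $X\notin\fV'$, so $X$ surjects onto $Z$. Also $Z\notin{}^\perp X$,
so there is a nonzero map $Z\to X$. The composite is a nonzero endomorphism of
the brick $X$, so $X\cong Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shard}]
Let $\fT=\sh S$. A torsion shadow properly contained in $\fT$ omits some
$X\in S$, and then lies in $\fT\cap{}^\perp X$ by Lemma~\ref{lem:onto}. The
shadow $\fT\cap{}^\perp X$ meets $S$ in $S\setminus\{X\}$. Hence these shadows
are proper and pairwise incomparable, so they are the elements covered by $\fT$.
It follows that $\fT_\downarrow=\fT\cap{}^\perp S$.

We claim that $\fT\cap(\fT_\downarrow)^\perp=\fW(S)$. The inclusion $\supseteq$
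is clear. An oriented string $Y$ in the left side is not in $\fT_\downarrow$, so
it has a graph map $g$ to some $X\in S$. By Lemma~\ref{lem:onto}, $g$ is
surjective and $\ker g\in\fT$. As a submodule of $Y$, the kernel also lies in
$(\fT_\downarrow)^\perp$. By induction on dimension its summands lie in
$\fW(S)$, and hence so does $Y$.

Lemma~\ref{lem:labels} now gives
\[
\psi(\sh S)=\{\sh Z \mid Z\text{ is a brick in }\fW(S)\}.
\]
By Theorem~\ref{thm:wide}, $\sh Z$ determines $Z$. Since the members of $S$ are
among the bricks in $\fW(S)$, we conclude that
$\psi(\sh S)\subseteq\psi(\sh{S'})$ if and only if $\fW(S)\subseteq\fW(S')$.
Together with Theorem~\ref{thm:wide}, this completes the proof.
\end{proof}

\begin{thebibliography}{DIRRT}

\bibitem[As]{As} S.~Asai, \emph{Semibricks}, Int. Math. Res. Not. IMRN (2020);
arXiv:1610.05860.

\bibitem[AP]{AP} S.~Asai and C.~Pfeifer, \emph{Wide subcategories and lattices
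of torsion classes}, arXiv:1905.01148.

\bibitem[Ba]{Ba} G.~T.~Barkley, \emph{Extended weak order for $\widetilde S_n$
and the lattice of torsion classes}, S\'em. Lothar. Combin. \textbf{93B} (2025),
Article 108.

\bibitem[BCZ]{BCZ} E.~Barnard, A.~T.~Carroll, and S.~Zhu, \emph{Minimal
inclusions of torsion classes}, Algebr. Comb. \textbf{2} (2019);
arXiv:1710.08837.

\bibitem[BR]{BR} M.~C.~R.~Butler and C.~M.~Ringel, \emph{Auslander--Reiten
sequences with few middle terms and applications to string algebras}, Comm.
Algebra \textbf{15} (1987), 145--179.

\bibitem[CB]{CB} W.~W.~Crawley-Boevey, \emph{Maps between representations of
zero-relation algebras}, J. Algebra \textbf{126} (1989), 259--263.

\bibitem[DST]{DST} W.~Dana, D.~E.~Speyer, and H.~Thomas, \emph{Shard modules},
arXiv:2303.16332.

\bibitem[DIRRT]{DIRRT} L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten, and
H.~Thomas, \emph{Lattice theory of torsion classes: Beyond $\tau$-tilting
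theory}, arXiv:1711.01785.

\bibitem[En]{En} H.~Enomoto, \emph{From the lattice of torsion classes to the
posets of wide subcategories and ICE-closed subcategories}, arXiv:2201.00595.

\bibitem[GM]{GM} A.~Garver and T.~McConville, \emph{Lattice properties of
oriented exchange graphs and torsion classes}, Algebr. Represent. Theory
\textbf{22} (2019); arXiv:1507.04268.

\bibitem[GMM]{GMM} A.~Garver, T.~McConville, and K.~Mousavand, \emph{A
categorification of biclosed sets of strings}, arXiv:1808.10346 (2018).

\bibitem[MS]{MS} F.~Marks and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Torsion
classes, wide subcategories and localisations}, Bull. Lond. Math. Soc.
\textbf{49} (2017), 405--416.

\bibitem[Mc]{Mc} T.~McConville, \emph{Lattice structure of Grid-Tamari orders},
J. Combin. Theory Ser. A \textbf{148} (2017); arXiv:1504.05213.

\bibitem[Mi]{Mi} Y.~Mizuno, \emph{Classifying $\tau$-tilting modules over
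preprojective algebras of Dynkin type}, Math. Z. \textbf{277} (2014), 665--690.

\bibitem[PPP]{PPP} Y.~Palu, V.~Pilaud, and P.-G.~Plamondon, \emph{Non-kissing
complexes and tau-tilting for gentle algebras}, Mem. Amer. Math. Soc.
\textbf{274} (2021), no.~1343.

\bibitem[Re]{Re} N.~Reading, \emph{Lattice theory of the poset of regions}, in:
Lattice Theory: Special Topics and Applications, Vol.~2, Birkh\"auser, 2016.

\bibitem[Ri]{Ri} C.~M.~Ringel, \emph{Representations of $K$-species and
bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\end{thebibliography}

\end{document}
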